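\documentclass[11pt,leqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\Mean}{\mathbf{E}}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crll}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{On the failure of the mean field limit for $N$-player games with a unique Markov equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under non-degenerate noise, limit points of feedback Nash equilibria of symmetric $N$-player games are weak solutions of the mean field game. Can the noise be dispensed with when the $N$-player equilibrium is exact and unique? We show that it cannot, in the standard continuous-time model with finitely many states. For an open set of two-state games with quadratic control costs, no limit point of the unique Markov perfect equilibria solves the mean field game, even weakly. The equilibria end with almost all players in one state, while every weak solution ends with almost all players in the other. A three-state example with a deterministic limit disproves the finite state form of a conjecture of Hajek and Livesay. We then prove a limit theorem that requires neither noise, nor monotonicity, nor a short horizon: all limit points solve a mean field game in which transitions are rationed. If the players are subject to background jumps at rate $\eta_N$, the usual limit holds for all games if and only if $N\eta_N\to\infty$.
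\end{abstract}

\medskip {\small \textbf{2020 AMS subject classifications:} 91A16, 49N80, 60J27, 60K35}

\medskip {\small \textbf{Key words and phrases:} Markov perfect equilibrium; mean field game; convergence problem; weak solution; Nash system; pivotal player}

\section{Introduction} \label{SectIntro}

The theory of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC} rests on the expectation that, in a large symmetric game, no single player can move the population. Nash equilibria should then converge to solutions of a mean field game, in which a representative player optimizes against a given flow of measures. For open-loop strategies, this was made rigorous by Fischer \cite{Fi} and Lacker \cite{La16}. In general, the limit flow is random, and one speaks of weak solutions.

For feedback strategies, the question is more delicate because the others may react to a deviation; it is left open in \cite[Remark~3.1]{Fi}. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} prove convergence when the master equation has a smooth solution. Lacker \cite{La20} shows without this hypothesis that all limit points are weak solutions; see \cite{LLF,Dj} for extensions. These three works rely on non-degenerate individual noise, which hides a deviation from the other players.

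What happens without such noise is best asked in the model of Gomes, Mohr and Souza \cite{GMS}, where players control their jump rates on a finite set. In that model, the $N$-player game has exactly one Markov perfect equilibrium even if the rates are allowed to vanish. Convergence is known for short horizons \cite{GMS}, and when the master equation has a regular solution \cite{BC,CP}. It is also known in two symmetric examples with multiple solutions \cite{CDFP,BZ}. Hajek and Livesay \cite[Proposition~1]{HL} add uncontrolled jumps at a fixed rate $\eta>0$ and show that every deterministic limit of the equilibria solves the mean field game. They work with two states, observe that their proof extends to the setting of \cite{GMS}, and conjecture that the result remains true for $\eta=0$. The examples of non-convergence in \cite{DGG} and \cite[Section~7.2.5]{CD} do not decide the matter. There, the $N$-player games have several equilibria, some of which do converge to the mean field game.

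Here, we study the unique Markov perfect equilibria for an arbitrary horizon, without monotonicity, and with a background rate $\eta_N\geq0$ that may depend on $N$. Our results are the following.
\begin{enumerate}
\item The mean field game can be the wrong limit. For every small $\rho>0$, there is a two-state game with smooth time-independent costs, quadratic in the control, that behaves as follows when $\eta_N=0$. If initially at most a fraction $\rho$ of the players is in state $1$, then the final fraction is below $2\rho$ with probability at least $1-\rho$, for all large $N$. In every weak solution of the mean field game, the final fraction is at least $1-\rho$. The costs differ as well, and all of this survives uniformly small perturbations of the data; see Theorem~\ref{ThFailure}.

\item The conjecture of \cite{HL} is false in the setting of \cite{GMS}. In a three-state game with costs affine in the measure, the equilibrium flow is deterministic, does not depend on $N$, and does not solve the mean field game; see Proposition~\ref{PropThree}.

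\item A different limit theorem always holds. If the limiting initial distribution has full support, every limit point is a \emph{rationed} solution: the representative player optimizes, but each transition is available only for a fraction of the time. Rationing is confined to the places where one player's jump has a non-vanishing effect on the values of the others; see Theorem~\ref{ThLimit}.

\item The amount of noise needed to exclude rationing is identified exactly. Limit points are weak solutions for all games if and only if $N\eta_N\to\infty$; see Corollary~\ref{CorThreshold}.
\end{enumerate}

The first example may be read as a run on a fund. Staying invested has a small running cost. It pays off at the end if few players have left, and is very costly otherwise. A negligible player would leave and come back shortly before the end. In the mean field game, everybody therefore leaves and the fund fails. In the $N$-player game, the value functions steepen, backward in time, into a discontinuity that is at most a few players wide and is pinned to the lattice. Near it, one more departure would start a run, so each player is pivotal and stays. The main work is to prove that this discontinuity forms out of smooth data and persists.

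The idea that a threshold can make everybody pivotal is familiar in economics, where the threshold is built into the payoffs; see, for instance, \cite{Ba}. A discontinuity that the equilibrium does not cross appears in \cite{CDFP}, where it is held in place by symmetry and the limit is still a solution. Our positive results rest on a bound for the quadratic variation of the value functions along the equilibrium. It is related to the energy estimates in \cite{CDLL}, and to the bounds on the average influence of a player in \cite{FLP,AS,La20}.

We treat only finite state spaces, and we do not determine which rationed solutions occur as limits in a given game. In the two-state example, we show that no limit point is a solution, but not that there is a single deterministic limit. This is the reason for including the three-state example.

The paper is organized as follows. Section~\ref{SectNotation} fixes the assumptions. Section~\ref{SectPrelimit} describes the $N$-player games and proves the influence estimate. Weak and rationed solutions are defined in Section~\ref{SectLimit}, and the limit theorem is proved in Section~\ref{SectConvergence}. Section~\ref{SectFailure} contains the counterexamples and the noise threshold. The three-state example is verified in the Appendix.

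\section{Preliminaries and assumptions} \label{SectNotation}

Let $\Sigma$ be a finite set of states and $T>0$ the time horizon. Write $\mathcal{P}\subset\mathbb{R}^\Sigma$ for the simplex of probability vectors and $\mathcal{P}^\circ$ for the vectors with positive entries. Let $\mathcal{P}_N$ be the set of $m\in\mathcal{P}$ such that $Nm$ has integer entries. If $m\in\mathcal{P}_N$ and $m_x>0$, then
\[
 m^{xy}\doteq m+\tfrac1N(\delta_y-\delta_x)
\]
is the distribution after one player has jumped from $x$ to $y$. For $Y\in\mathbb{R}^\Sigma$, set $\Delta_xY\doteq(Y_y-Y_x)_{y\neq x}$. For $z\in\mathbb{R}$, set $z^\pm\doteq\max\{\pm z,0\}$.

A player in state $x$ chooses a vector of jump rates in $\Gamma_x\doteq[0,\infty)^{\Sigma\setminus\{x\}}$. The running cost is $L(x,m,a)$, and the terminal cost is $g(x,m)$. We assume:
\begin{enumerate}
\item[(A1)] $L(x,\cdot,\cdot)$ and $g(x,\cdot)$ are continuous for every $x$.
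\item[(A2)] There is $\gamma>0$ such that $a\mapsto L(x,m,a)-\frac\gamma2|a|^2$ is convex for all $x$, $m$.
\end{enumerate}
These conditions imply that $L$ grows at least quadratically in $a$, uniformly in $m$. For $S\subset\Sigma\setminus\{x\}$, let $\Gamma_x^S$ be the set of $a\in\Gamma_x$ with $a_y=0$ for $y\notin S$. Set
\[
 H_S(x,m,p)\doteq\min_{a\in\Gamma_x^S}\{L(x,m,a)+a\cdot p\},
\]
and let $a_S(x,m,p)$ be the unique minimizer. Both functions are continuous in $(m,p)$ and locally Lipschitz in $p$. We omit the index $S$ when $S=\Sigma\setminus\{x\}$.

\section{$N$-player games} \label{SectPrelimit}

Let $N\geq2$ and $\eta\geq0$. Denote the state of player $i$ by $X_i$ and the empirical measure of all $N$ states by $\mu^N$. Player $i$ uses a bounded measurable feedback $\alpha^i$, depending on time and on all current states, and jumps to $y\neq X_i$ at rate $\alpha^i_y+\eta$. His or her cost is
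\[
 \Mean\Big[\int_0^TL\big(X_i(t),\mu^N(t),\alpha^i(t)\big)\,dt+g\big(X_i(T),\mu^N(T)\big)\Big].
\]
A \emph{Markov perfect equilibrium} is a vector of feedbacks that is a Nash equilibrium from every initial time and configuration.

The equilibrium cost $U_x(t,m)=U_x^N(t,m)$ of a player in state $x$ is defined for $m\in\mathcal{P}_N$ with $m_x>0$. It solves the Nash system
\begin{equation} \label{EqNash}
\begin{split}
 -\partial_tU_x(t,m)&=H(x,m,p_x)+\eta\sum_{y\neq x}p_{xy}\\
 &\quad+\sum_{z\neq w}\big(Nm_z-\mathbf{1}_{z=x}\big)(\alpha_{zw}+\eta)\big[U_x(t,m^{zw})-U_x(t,m)\big]
\end{split}
\end{equation}
with $U_x(T,m)=g(x,m)$. Here, terms whose first factor vanishes are omitted, and
\[
 p_{xy}(t,m)\doteq U_y(t,m^{xy})-U_x(t,m),\qquad \alpha_x(t,m)\doteq a\big(x,m,p_x(t,m)\big).
\]

\begin{lemma} \label{LemmaNash}
System \eqref{EqNash} has a unique solution on $[0,T]$, and
\[
 \min g+(T-t)\inf L\leq U_x(t,m)\leq\max g+(T-t)\max L(\cdot,\cdot,0).
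\]
In particular, the rates $\alpha_{xy}$ are bounded uniformly in $N$ and $\eta$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{EqNash} is locally Lipschitz in $U$. At a pair $(x,m)$ maximizing $U(t,\cdot)$, all differences are non-positive, and the right-hand side is at most $L(x,m,0)$. At a minimizing pair, it is at least $\inf L$. This gives the bounds, hence global existence.
\end{proof}

By dynamic programming, the feedbacks $\alpha_{X_i}(t,\mu^N)$ form a Markov perfect equilibrium. It is the only one, since the costs of any such equilibrium solve the analogous system on $\Sigma^N$, which has a unique solution for the same reason; cf.\ \cite[Section~3]{GMS} and \cite[Section~II]{HL}. From now on, $\mu^N$ is the empirical measure process of this equilibrium, started at a deterministic point.

If $Nm_z\geq2$ for all $z$, define the \emph{influence} of a jump from $x$ to $y$ by
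\[
 I^N_{xy}(t,m)\doteq\max_{z\in\Sigma}\big|U_z(t,m^{xy})-U_z(t,m)\big|,
\]
and set
\[
 h_x(t,m)\doteq L(x,m,\alpha_x)+\sum_{y\neq x}(\alpha_{xy}+\eta)\big[U_y(t,m^{xy})-U_x(t,m^{xy})\big].
\]
The next lemma shows that the jumps which actually occur have little influence. It says nothing about jumps whose rate is zero.

\begin{lemma} \label{LemmaInfluence}
Let $r>0$ and $N\geq2/r$, and suppose that $\min_x\mu^N_x(0)>r$. Set
\[
 \sigma_N\doteq T\wedge\inf\{t:\min_x\mu^N_x(t)\leq r\},\qquad Y^N_x(t)\doteq U_x\big(t\wedge\sigma_N,\mu^N(t\wedge\sigma_N)\big).
\]
Then $Y^N_x(t)+\int_0^{t\wedge\sigma_N}h_x(s,\mu^N(s))\,ds$ is a martingale, and
\begin{equation} \label{EqInfluence}
 \Mean\int_0^{\sigma_N}\sum_{x\neq y}\big[(\alpha_{xy}+\eta)(I^N_{xy})^2\big]\big(t,\mu^N(t)\big)\,dt\leq\frac{C}{rN},
\end{equation}
where $C$ depends only on $\Sigma$, $L$, $g$, $T$, and an upper bound for $\eta$.
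\end{lemma}

\begin{proof}
The generator of $\mu^N$ is
\[
 \mathcal{G}_t\phi(m)=\sum_{z\neq w}Nm_z(\alpha_{zw}+\eta)\big[\phi(m^{zw})-\phi(m)\big].
\]
Where $\min_zm_z>r$, Eq.~\eqref{EqNash} reads $\partial_tU_x+\mathcal{G}_tU_x=-h_x$. Dynkin's formula gives the martingale property. By Lemma~\ref{LemmaNash}, the martingales are bounded uniformly in $N$, and so are their expected quadratic variations. For the martingale with index $z$, the latter equals
\[
 \Mean\int_0^{\sigma_N}\sum_{x\neq y}N\mu^N_x(\alpha_{xy}+\eta)\big|U_z(t,(\mu^N)^{xy})-U_z(t,\mu^N)\big|^2dt.
\]
Summing over $z$ yields \eqref{EqInfluence}.
\end{proof}

\section{Mean field games} \label{SectLimit}

Fix $\eta\geq0$ and $m^0\in\mathcal{P}$. An \emph{environment} consists of a stochastic basis $(\Omega,\mathcal{F},(\mathcal{F}_t),\Prb)$ satisfying the usual hypotheses, a continuous adapted $\mathcal{P}$-valued process $\mu$ with $\mu(0)=m^0$, and progressively measurable weights
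\[
 \theta_x^S(t)\geq0,\qquad\sum_{S\subset\Sigma\setminus\{x\}}\theta_x^S(t)=1,\qquad x\in\Sigma.
\]
We interpret $\theta_x^S$ as the fraction of time during which the set of destinations open to a player in $x$ is $S$. There is \emph{no rationing} at time $t$ if $\theta_x^{\Sigma\setminus\{x\}}(t)=1$ for all $x$.

A \emph{control} is a family $\beta=(\beta_x^S)$ of bounded progressively measurable processes, with $\beta_x^S$ taking values in $\Gamma_x^S$. Its mean rates and mean running costs are
\[
 \bar\beta_{xy}\doteq\eta+\sum_S\theta_x^S\beta_{xy}^S,\qquad L_x^\beta\doteq\sum_S\theta_x^S\,L(x,\mu,\beta_x^S).
\]
The law $\nu^\beta$ of the player's state, conditional on the environment, solves
\begin{equation} \label{EqKolmogorov}
 \frac{d}{dt}\nu^\beta=\sum_{x\neq y}\nu_x^\beta\,\bar\beta_{xy}\,(\delta_y-\delta_x),\qquad\nu^\beta(0)=m^0.
\end{equation}
The associated cost is
\[
 J(\beta)\doteq\Mean\sum_x\Big[\int_0^T\nu_x^\beta(t)L_x^\beta(t)\,dt+\nu_x^\beta(T)\,g(x,\mu(T))\Big].
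\]

\begin{defn} \label{DefSolution}
A \emph{rationed solution} of the mean field game is an environment together with a control $\beta$ such that:
\begin{enumerate}[(i)]
\item Mean field condition: $\nu^\beta=\mu$ almost surely.
\item Optimality condition: $J(\beta)\leq J(\beta')$ for every control $\beta'$ in the same environment.
\end{enumerate}
It is a \emph{weak solution} if there is no rationing, $dt\otimes\Prb$-almost everywhere.
\end{defn}

Weak solutions are the finite state counterpart of those in \cite{La16,La20}, with an arbitrary filtration. They include the usual deterministic solutions and their mixtures.

A bounded progressively measurable process $Y$ in $\mathbb{R}^\Sigma$ is called a \emph{value process} for $\beta$ if, for almost every $t$,
\begin{equation} \label{EqValue}
\begin{split}
 Y_x(t)&=\Mean[\xi_x(t)\mid\mathcal{F}_t],\\
 \xi_x(t)&\doteq g(x,\mu(T))+\int_t^T\big(L_x^\beta+\bar\beta_x\cdot\Delta_xY\big)\,ds.
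\end{split}
\end{equation}

\begin{lemma} \label{LemmaVerification}
Every control $\beta$ has a c\`adl\`ag value process satisfying \eqref{EqValue} for all $t$. If $m^0\in\mathcal{P}^\circ$ and $Y$ is any value process for $\beta$, then $\beta$ is optimal if and only if, for all $x$ and $S$,
\[
 \beta_x^S=a_S(x,\mu,\Delta_xY)\quad dt\otimes\Prb\text{-almost everywhere on }\{\theta_x^S>0\}.
\]
\end{lemma}

\begin{proof}
Solve the linear equation $-\dot\zeta_x=L_x^\beta+\bar\beta_x\cdot\Delta_x\zeta$ with $\zeta_x(T)=g(x,\mu(T))$ path by path. The optional projection of the bounded continuous process $\zeta$ is c\`adl\`ag. It satisfies \eqref{EqValue} by the tower property.

Now let $Y$ be any value process for $\beta$, and let $\beta'$ be any control. Differentiate $\nu^{\beta'}\cdot\xi$, integrate over $[0,T]$, and take expectations. Since $\nu^{\beta'}$ and $\bar\beta'$ are adapted, we may replace $\Delta_x\xi$ with $\Delta_xY$. Writing $\phi_x(a)\doteq L(x,\mu,a)+a\cdot\Delta_xY$, we obtain
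\[
 J(\beta')=\Mean[m^0\cdot\xi(0)]+\Mean\int_0^T\sum_{x,S}\nu_x^{\beta'}\theta_x^S\big[\phi_x(\beta_x'^{\,S})-\phi_x(\beta_x^S)\big]dt.
\]
The choice $\beta'=\beta$ identifies the first term as $J(\beta)$. Sufficiency follows. For necessity, take $\beta_x'^{\,S}=a_S(x,\mu,\Delta_xY)$, and note that $\nu_x^{\beta'}>0$ because the rates are bounded.
\end{proof}

\section{Convergence of Nash equilibria} \label{SectConvergence}

Let the background rate in the $N$-player game be $\eta_N$. Denote by $\mathcal{O}$ the set of points of $[0,T]\times\mathcal{P}^\circ$ having a relative neighborhood on whose lattice points $\max_{x\neq y}I^N_{xy}\to0$ uniformly. It contains every relatively open set on which the $U^N$ converge locally uniformly to a continuous function.

\begin{thrm} \label{ThLimit}
Suppose that $\eta_N\to\eta\in[0,\infty)$ and $\mu^N(0)\to m^0\in\mathcal{P}^\circ$. Then $(\mu^N)$ is tight in the Skorohod space. For every subsequence converging in distribution, there is a rationed solution whose flow $\mu$ has the limit law and for which the following hold:
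\begin{enumerate}[(i)]
\item The average equilibrium costs converge to $J(\beta)$ along the subsequence.
\item There is no rationing almost everywhere on $\{(t,\mu(t))\in\mathcal{O}\}$.
\item If $N\eta_N\to\infty$, then it is a weak solution.
\end{enumerate}
\end{thrm}

\begin{proof}
The proof has four steps. Constants $C$ do not depend on $N$.

\textbf{First step}. We have
\begin{equation} \label{EqFlow}
 \mu^N(t)=\mu^N(0)+\int_0^t\sum_{x\neq y}\mu_x^N(\alpha_{xy}+\eta_N)(\delta_y-\delta_x)\,ds+M^N(t),
\end{equation}
where $M^N$ is a martingale with $\Mean\sup_t|M^N(t)|^2\leq C/N$. Since the rates are bounded, $(\mu^N)$ is tight and its limit points are continuous. Moreover,
\[
 \mu_x^N(t)\geq e^{-Ct}\mu_x^N(0)-C\sup_s|M^N(s)|.
\]
We can therefore fix $r>0$ such that $\Prb(\sigma_N<T)\to0$, in the notation of Lemma~\ref{LemmaInfluence}.

\textbf{Second step}. Choose $\epsilon_N\to0$ so slowly that:
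\begin{itemize}
\item $N\epsilon_N^2\to\infty$, and also $N\eta_N\epsilon_N^2\to\infty$ in case (iii);
\item on each compact subset of $\mathcal{O}$, we have $\max_{x\neq y}I^N_{xy}\leq\epsilon_N$ for all large $N$.
\end{itemize}
The second requirement is met by a diagonal argument along a compact exhaustion of $\mathcal{O}$. Declare a transition open if its influence is small:
\[
 S_x^N(t)\doteq\{y\neq x:I^N_{xy}(t,\mu^N(t))\leq\epsilon_N\},\qquad t<\sigma_N.
\]
For $t\geq\sigma_N$, put $S_x^N(t)\doteq\Sigma\setminus\{x\}$. Set
\[
 \theta_x^{N,S}\doteq\mathbf{1}_{\{S_x^N=S\}},\qquad b_x^N\doteq a_{S_x^N}(x,\mu^N,\Delta_xY^N).
\]
We claim that
\begin{equation} \label{EqRates}
 \Mean\int_0^{\sigma_N}\big|\alpha_x(t,\mu^N(t))-b_x^N(t)\big|\,dt\longrightarrow0.
\end{equation}

Let $\tilde\alpha_x$ be obtained from $\alpha_x$ by setting the components outside $S_x^N$ to zero. By \eqref{EqInfluence},
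\[
 \Mean\int_0^{\sigma_N}|\alpha_x-\tilde\alpha_x|\,dt\leq\frac{C}{N\epsilon_N^2}\longrightarrow0.
\]
The vector $\alpha_x$ minimizes $\phi(a)\doteq L(x,\mu^N,a)+a\cdot p_x$ over $\Gamma_x$. For $y\in S_x^N$, we have $|p_{xy}-(Y_y^N-Y_x^N)|\leq\epsilon_N$. The minimizing property of $b_x^N$ thus gives $\phi(b_x^N)\leq\phi(\tilde\alpha_x)+C\epsilon_N$. By (A2),
\[
 \tfrac\gamma2|b_x^N-\alpha_x|^2\leq\phi(b_x^N)-\phi(\alpha_x)\leq\phi(\tilde\alpha_x)-\phi(\alpha_x)+C\epsilon_N.
\]
All arguments lie in a fixed compact set, so \eqref{EqRates} follows from (A1).

Next, before time $\sigma_N$,
\[
 \Big|h_x-L(x,\mu^N,\alpha_x)-\sum_{y\neq x}(\alpha_{xy}+\eta_N)(Y_y^N-Y_x^N)\Big|\leq2\sum_{y\neq x}(\alpha_{xy}+\eta_N)I^N_{xy}.
\]
The right-hand side tends to zero in $L^1(dt\otimes\Prb)$ by \eqref{EqInfluence} and the Cauchy--Schwarz inequality. Define
\[
\begin{split}
 \xi_x^N(t)\doteq g(x,\mu^N(T))+\int_t^T\Big[&\sum_S\theta_x^{N,S}H_S(x,\mu^N,\Delta_xY^N)\\
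 &+\eta\sum_{y\neq x}(Y_y^N-Y_x^N)\Big]ds,
\end{split}
\]
and let $(\mathcal{F}_t^N)$ be the filtration of $\mu^N$. The martingale property in Lemma~\ref{LemmaInfluence}, together with \eqref{EqRates} and the first step, gives
\begin{equation} \label{EqAlmostValue}
 \sup_{t\leq T}\Mean\Big|Y^N(t)-\Mean[\xi^N(t)\mid\mathcal{F}_t^N]\Big|\longrightarrow0.
\end{equation}

\textbf{Third step}. The process $Y^N$ is the sum of a uniformly bounded martingale and a uniformly Lipschitz process. Hence
\[
 \Mean\int_0^{T-s}|Y^N(t+s)-Y^N(t)|^2dt\leq Cs,\qquad s\in(0,T).
\]
The expected squared norm of $Y^N$ in the Sobolev space $H^{1/4}(0,T)$ is therefore bounded, and $(Y^N)$ is tight in $L^2(0,T)$ for the norm topology. The weights $\theta^N$ take values in a subset of $L^2(0,T)$ that is compact and metrizable for the weak topology. Along a further subsequence, $(\mu^N,Y^N,\theta^N)$ thus converges in distribution to some $(\mu,Y,\theta)$.

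If $\psi$ is bounded and continuous, then $\int_s^t\theta_x^S\,\psi(\mu,Y)\,du$ is a continuous function of the triple. By \eqref{EqFlow} and \eqref{EqRates}, the flow $\mu$ solves \eqref{EqKolmogorov} with
\[
 \beta_x^S\doteq a_S(x,\mu,\Delta_xY).
\]
Likewise, $\xi^N$ converges, jointly with the triple, to the process $\xi$ in \eqref{EqValue}.

Let $(\mathcal{F}_t)$ be the usual augmentation of the filtration generated by
\[
 Z(t)\doteq\Big(\mu(t),\int_0^tY\,ds,\int_0^t\theta\,ds\Big).
\]
Differentiating from the left gives progressively measurable versions of $Y$ and $\theta$. Let $s<s'$, and let $\Phi$ be a bounded continuous function of finitely many values of $Z$ up to time $s$. Passing to the limit in \eqref{EqAlmostValue}, we find
\[
 \Mean\Big[\Phi\int_s^{s'}(Y-\xi)\,dt\Big]=0.
\]
This extends to bounded measurable $\Phi$. Applying it with $s''>s$ in place of $s$ and letting $s''\downarrow s$, we see that it holds for all bounded $\mathcal{F}_s$-measurable $\Phi$. Divide by $s'-s$ and let $s'\downarrow s$. Lebesgue's differentiation theorem yields $Y(s)=\Mean[\xi(s)\mid\mathcal{F}_s]$ for almost every $s$. Thus $Y$ is a value process for $\beta$, and $\beta$ is optimal by Lemma~\ref{LemmaVerification}. We have obtained a rationed solution.

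\textbf{Fourth step}. By \eqref{EqAlmostValue}, the average cost $\mu^N(0)\cdot Y^N(0)$ converges to $\Mean[m^0\cdot\xi(0)]=J(\beta)$ along the subsequence chosen in the third step, which is the one meant in (i). If $\psi$ is continuous with compact support in $\mathcal{O}$, then
\[
 \int_0^T\psi(t,\mu^N(t))\big(1-\theta_x^{N,\Sigma\setminus\{x\}}(t)\big)\,dt=0
\]
for large $N$. This passes to the limit and gives (ii). In case (iii), estimate \eqref{EqInfluence} gives
\[
 \Mean\int_0^T\big(1-\theta_x^{N,\Sigma\setminus\{x\}}\big)\,dt\leq\frac{C}{N\eta_N\epsilon_N^2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{rem}
As the proof shows, assertion (i) is to be understood after passing to a further subsequence. It is not used below.
\end{rem}

\section{Failure of convergence} \label{SectFailure}

We now take the model of \cite{HL}:
\begin{equation} \label{EqTwoState}
 \Sigma=\{0,1\},\qquad L(x,m,a)=\tfrac12a^2+f_x(m),\qquad g(x,m)=g_x(m).
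\end{equation}
A distribution is identified with its mass $m\in[0,1]$ at state $1$.

\begin{thrm} \label{ThFailure}
Let $\rho\in(0,1/10]$. There exist $T,\epsilon>0$, $N_0\in\mathbb{N}$, and smooth non-decreasing functions $F$, $G$ on $[0,1]$ with the following property. Whenever the costs in \eqref{EqTwoState} are continuous and
\[
 \max\big\{\|f_0-F\|_\infty,\ \|g_0-G\|_\infty,\ \|f_1\|_\infty,\ \|g_1\|_\infty\big\}\leq\epsilon,
\]
we have:
\begin{enumerate}[(i)]
\item If $N\geq N_0$, $N\eta\leq\epsilon$, and $\mu^N(0)\leq\rho$, then
\[
 \Prb\big(\mu^N(T)\leq2\rho\big)\geq1-\rho,
\]
and every player starting in state $0$ has equilibrium cost at most $-1+\rho$.
\item Every weak solution of the mean field game with $\eta=0$ and $m^0\in(0,1)$ satisfies
\[
 \mu(T)\geq1-\rho\quad\text{almost surely},
\]
and every control has cost at least $-\rho$ in its environment.
\end{enumerate}
In particular, if $N\eta_N\leq\epsilon$ and $\mu^N(0)\to m^0\in(0,\rho)$, then no limit point of the laws of $\mu^N$ is the law of the flow of a weak solution.
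\end{thrm}

Since (i) is uniform in the costs, the theorem also covers the convention of \cite{GMS,HL} that a player is not counted in the empirical measure entering his or her costs. Before proving it, we deduce the noise threshold and state the second example.

\begin{crll} \label{CorThreshold}
Let $\eta_N\to\eta\in[0,\infty)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $N\eta_N\to\infty$.
\item For every horizon, every game satisfying (A1) and (A2), and all initial distributions converging to a point of $\mathcal{P}^\circ$, every limit point of the laws of $\mu^N$ is the law of the flow of a weak solution.
\end{enumerate}
\end{crll}

\begin{proof}
By Theorem~\ref{ThLimit}, (a) implies (b). If (a) fails, then $N\eta_N\leq K$ along a subsequence for some $K>0$, and $\eta=0$. Take a game from Theorem~\ref{ThFailure} and set $c\doteq K/\epsilon$. In the model \eqref{EqTwoState}, if $U$ solves \eqref{EqNash} for the data $(f,g,T,\eta_N/c)$, then $cU(ct,m)$ solves it for $(c^2f,cg,T/c,\eta_N)$. The new equilibrium flow is $\mu^N(ct)$. The weak solutions of the two games correspond under the same time change, with controls multiplied by $c$. Hence (b) fails for the rescaled game.
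\end{proof}

\begin{prop} \label{PropThree}
Let $\Sigma=\{0,1,2\}$, $T=2$, and $\eta=0$. Write $s\doteq m_1+m_2$, and set
\begin{align*}
 L(0,m,a)&=\tfrac12|a|^2,& g(0,m)&=21s,\\
 L(1,m,a)&=\tfrac12|a|^2+50(a_0+a_2)-1,& g(1,m)&=1+21s,\\
 L(2,m,a)&=\tfrac12|a|^2+50(a_0+a_1),& g(2,m)&=0.
\end{align*}
If all players start in state $0$, then $\mu^N\equiv\delta_0$ for every $N\geq2$. The constant flow $\delta_0$ is not the flow of a weak solution.
\end{prop}

The proof of Proposition~\ref{PropThree} is in the Appendix. The rest of this section is devoted to Theorem~\ref{ThFailure}.

Set
\[
 \lambda\doteq\frac{\rho}{2000},\qquad\tau_1\doteq\frac{\lambda}{1000},\qquad\delta\doteq\frac{\rho\lambda\tau_1}{10^4},\qquad N_0\doteq\Big\lceil\frac3\delta\Big\rceil.
\]
Choose $\kappa>0$ so small that
\[
 T\doteq\frac{5+2\log(1/\rho)}{\sqrt\kappa}\quad\text{satisfies}\quad\kappa(1+T)\leq\frac\lambda2.
\]
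Put $\bar\epsilon\doteq\kappa/4$ and $\epsilon\doteq\bar\epsilon/(24+202T)$. Then
\begin{equation} \label{EqSmall}
 (\kappa+\bar\epsilon)(1+T)\leq\lambda.
\end{equation}
Let $F$, $G$ be any smooth non-decreasing functions with
\begin{align*}
 G&=-1\ \text{ on }[0,\rho],& G&=20\ \text{ on }[\rho+\delta,1],\\
 F&=\kappa\ \text{ on }[0,\rho+2\delta],& F&=200\ \text{ on }[\rho+3\delta,1].
\end{align*}

Fix costs as in the theorem, $N\geq N_0$, and $\eta\leq\epsilon/N$. We use the remaining time $\tau=T-t$ and denote derivatives in $\tau$ by a prime. Set
\begin{align*}
 A_n(\tau)&\doteq U_0(T-\tau,n/N),& &0\leq n\leq N-1,\\
 B_n(\tau)&\doteq U_1(T-\tau,n/N),& &1\leq n\leq N,\\
 z_n&\doteq A_n-B_{n+1},& &0\leq n\leq N-1.
\end{align*}
When $n$ players are in state $1$, the controlled rate is $z_n^+$ for a player in state $0$ and $z_{n-1}^-$ for a player in state $1$. System \eqref{EqNash} becomes
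\begin{equation} \label{EqAB}
\begin{split}
 A_n'&=F(n/N)+e_n-\tfrac12(z_n^+)^2+(\mathcal{A}A)_n,\\
 B_n'&=\tilde e_n-\tfrac12(z_{n-1}^-)^2+(\mathcal{B}B)_n,
\end{split}
\end{equation}
with the birth and death generators
\begin{align*}
 (\mathcal{A}\phi)_n&\doteq(N-n-1)z_n^+(\phi_{n+1}-\phi_n)+n\,z_{n-1}^-(\phi_{n-1}-\phi_n),\\
 (\mathcal{B}\phi)_n&\doteq(N-n)z_n^+(\phi_{n+1}-\phi_n)+(n-1)z_{n-1}^-(\phi_{n-1}-\phi_n).
\end{align*}
The errors $e_n$, $\tilde e_n$ collect the perturbation of the running costs and all terms containing $\eta$. By Lemma~\ref{LemmaNash}, the oscillation of $U$ is at most $23+202T$. Hence $|e_n|,|\tilde e_n|\leq\bar\epsilon$.

On $[0,T]$, we have
\begin{equation} \label{EqBounds}
 -1-\lambda\leq A_n\leq21,\qquad-1-\lambda\leq B_n\leq\lambda,\qquad-2\leq z_n\leq23.
\end{equation}
The lower bounds on $A$ and $B$ come from Lemma~\ref{LemmaNash}. At a maximum of $B$ we have $B_n'\leq\bar\epsilon$, which bounds $B$ from above. At a maximum of $A$ with value $21$, we would have $A_n'\leq201-(21-\lambda)^2/2<0$.

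Set $n_0\doteq\lfloor\rho N\rfloor$ and $n_1\doteq\lceil(\rho+\delta)N\rceil$. Since $\delta N\geq3$,
\[
 n_1-n_0\leq2\delta N,\qquad n_1+2\leq(\rho+2\delta)N.
\]
We will also use that $\rho+4\delta\leq1/4$, and that $N-n-1\geq N/2$ for $n\leq N/4$.

The first lemma shows that, by time $\tau_1$, the smooth terminal profile has become a jump with at most one uncontrolled site.

\begin{lemma} \label{LemmaFormation}
There is an integer $k$ with $n_0<k\leq n_1$ such that, at time $\tau_1$, we have $|B_n|\leq\lambda$ for all $n$, and
\begin{gather*}
 A_n\leq-1+2\lambda\ \text{ for }n<k,\\
 A_{k+1}\geq11-\lambda,\qquad A_n\geq16-\lambda\ \text{ for }n\geq k+2.
\end{gather*}
\end{lemma}

\begin{proof}
We work on $[0,\tau_1]$ and proceed in three steps.

\textbf{First step}. Let $q$ solve the linear equation $q'=\mathcal{A}q$ with $q_n(0)=G(n/N)$. Then $-1\leq q_n\leq20$. The increments $q_{n+1}-q_n$ solve a linear system with non-negative off-diagonal coefficients, so $q_n$ is non-decreasing in $n$. By \eqref{EqAB}, \eqref{EqBounds}, and the maximum principle,
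\[
 \max_n|A_n-q_n|+\max_n|B_n|\leq2\epsilon+270\tau_1\leq\lambda.
\]
In particular, $|z_n-q_n|\leq\lambda$. This gives two invariance properties.
\begin{enumerate}[(a)]
\item If $q_n\leq-1/2$, then $z_n<0$ and $q_n'\leq0$. Thus $q_n$ is non-increasing from then on. In particular, $q_n\equiv-1$ for $n\leq n_0$.
\item For $n\leq N/4$, the pair of inequalities $q_n\geq11$, $q_{n+1}\geq16$ persists once it holds. Indeed, $q_{n+1}'\geq0$ as long as $q_n\geq\lambda$, while at $q_n=11$,
\[
 q_n'\geq\tfrac N2\cdot10\cdot5-\tfrac N4\cdot2\cdot12>0.
\]
In particular, $q_{n_1}\geq11$ and $q_{n_1+1}\equiv20$.
\end{enumerate}
It follows that
\[
 j=j(\tau)\doteq\min\{n:q_n(\tau)>-1/2\}
\]
is non-decreasing and satisfies $n_0<j\leq n_1$.

\textbf{Second step}. We show that $q_{j+1}\geq16$ at some time $\tau_0\leq\tau_1/2$. Let $E$ be the set of times at which $q_j<2\lambda$, and define the non-negative functions
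\[
 W_0\doteq\sum_{n\leq j}\big(1+\min\{q_n,2\lambda\}\big),\qquad W_1\doteq\sum_{j<n\leq n_1}(20-q_n).
\]
They are Lipschitz between the finitely many jumps of $j$.

Outside $E$, we have $W_0'\leq0$ almost everywhere by (a). On $E$, we have $z_j^+\leq3\lambda$, and $z_{n-1}^-\geq1/4$ for $1\leq n\leq j$. Therefore
\[
 W_0'\leq63\lambda N-\frac{\rho N}4\sum_{n_0<n\leq j}(q_n-q_{n-1})\leq63\lambda N-\frac{\rho N}8\leq-\frac{\rho N}{16}.
\]
The initial value and the jumps of $W_0$ add up to at most $2(n_1-n_0)\leq4\delta N$. The Lebesgue measure of $E$ thus satisfies
\[
 |E|\leq64\delta/\rho.
\]

The function $W_1$ starts below $42\delta N$ and has no upward jumps. By \eqref{EqBounds} and telescoping, $W_1'\leq42N$ at all times. Outside $E$, we have $z_n\geq\lambda$ for all $n\geq j$, so that
\[
 W_1'\leq-\frac{\lambda N}2\sum_{j<n\leq n_1}(q_{n+1}-q_n)=-\frac{\lambda N}2(20-q_{j+1}).
\]
If $q_{j+1}<16$ throughout $[0,\tau_1/2]$, we would get
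\[
 0\leq\frac{W_1(\tau_1/2)}N\leq42\delta+42|E|-2\lambda\Big(\frac{\tau_1}2-|E|\Big)\leq\frac{3000\,\delta}\rho-\lambda\tau_1<0,
\]
a contradiction.

\textbf{Third step}. Set $k\doteq j(\tau_0)$. By (b) and monotonicity in $n$, we have $q_{k+1}(\tau_1)\geq11$ and $q_n(\tau_1)\geq16$ for $n\geq k+2$. By (a), the $q_n$ with $n<k$ are non-increasing and at most $-1/2$ on $[\tau_0,\tau_1]$. On that interval, $V\doteq\sum_{n<k}(1+q_n)$ satisfies
\[
 0\leq V\leq\delta N,\qquad V'\leq-\frac{\rho N}4(1+q_{k-1}).
\]
Hence $1+q_{k-1}(\tau_1)\leq8\delta/(\rho\tau_1)\leq\lambda$. Since $|A_n-q_n|\leq\lambda$, the assertion follows.
\end{proof}

The second lemma shows that the high costs on the right of the jump do not spread to the left during the remaining, much longer, time interval.

\begin{lemma} \label{LemmaPersistence}
We have $A_n(T)\leq-1+206\lambda$ for all $n<k$.
\end{lemma}

\begin{proof}
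We work on $[\tau_1,T]$ and proceed in four steps.

\textbf{First step}. We bound the values on the right from below. For $n\geq k+2$, set
\[
 w_n\doteq15+\frac{\min\{n/N-\rho,\,4\delta\}}{8\delta}\in[15,15.5].
\]
We claim that
\begin{equation} \label{EqRight}
 A_{k+1}>10,\qquad A_n>w_n\ \text{ for }n\geq k+2.
\end{equation}
This holds at $\tau_1$. Consider a first time at which one of the inequalities becomes an equality. If $A_{k+1}=10$, then $9\leq z_{k+1}\leq12$, and
\[
 A_{k+1}'\geq-73+\tfrac N2\cdot9\cdot5-\tfrac N4\cdot2\cdot12>0.
\]
If $A_n=w_n$ with $n\geq k+2$, then $z_{n-1}>0$ and $14\leq z_n\leq17$. Thus
\[
 A_n'\geq F(n/N)-146+14(N-n-1)(w_{n+1}-w_n).
\]
For $n/N\geq\rho+3\delta$, this is positive because $F(n/N)=200$. For the other $n$, the last term is at least $14/(16\delta)$, and the sum is again positive. This contradiction proves \eqref{EqRight}.

Consequently, $z_n>0$ for $n\geq k+1$. The equations for $B_n$, $n\geq k+2$, then contain neither a quadratic term nor $B_{k+1}$ as an argument of the generator. By the maximum principle and \eqref{EqSmall}, these $B_n$ stay above $-2\lambda$. If $B_{k+1}=-1/4$, we get
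\[
 B_{k+1}'\geq-3+\tfrac N2\cdot9\cdot\tfrac15-\tfrac N4\cdot2\cdot1>0.
\]
Hence
\begin{equation} \label{EqThreat}
 B_{k+1}>-1/4\quad\text{on }[\tau_1,T].
\end{equation}

\textbf{Second step}. We have $z_{k-1}(\tau_1)<0$. Set
\[
 \tau_2\doteq T\wedge\inf\{\tau\geq\tau_1:z_{k-1}(\tau)=0\}.
\]
On $[\tau_1,\tau_2]$, the generator $\mathcal{A}$ has no jump from $k-1$ to $k$. Since $F(n/N)=\kappa$ for $n\leq k$, the maximum principle and \eqref{EqSmall} give
\begin{equation} \label{EqLeft}
 A_n\leq-1+3\lambda\quad\text{on }[\tau_1,\tau_2],\qquad n<k.
\end{equation}
If $\tau_2=T$, we are done. Suppose that $\tau_2<T$.

\textbf{Third step}. We show that, at time $\tau_2$, the site $k$ has joined the left side. For $n=k-1,k,k+1$, set
\[
 \phi_n\doteq(A_n+1)-40(B_n+1).
\]
By \eqref{EqBounds}, \eqref{EqThreat}, and \eqref{EqLeft}, we have $\phi_{k-1}\leq43\lambda$ and $\phi_{k+1}<0$ on $[\tau_1,\tau_2]$. Also, $\phi_k(\tau_1)\leq22-40(1-\lambda)<0$. Observe that
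\[
 (\mathcal{B}B)_k-(\mathcal{A}B)_k=z_k^+(B_{k+1}-B_k)-z_{k-1}^-(B_{k-1}-B_k).
\]
Together with \eqref{EqAB} and \eqref{EqBounds}, this yields
\[
 \phi_k'\leq\kappa+41\bar\epsilon+(\mathcal{A}\phi)_k+120(z_k^++z_{k-1}^-).
\]
Whenever $\phi_k\geq44\lambda$, we have $(\mathcal{A}\phi)_k\leq-\rho\lambda N(z_k^++z_{k-1}^-)$. As $\rho\lambda N\geq120$, it follows that $\phi_k'\leq\kappa+41\bar\epsilon$ at those times. By \eqref{EqSmall}, $\phi_k(\tau_2)\leq85\lambda$. At time $\tau_2$, we also have $B_k=A_{k-1}\leq-1+3\lambda$. Therefore
\[
 A_k(\tau_2)\leq-1+205\lambda.
\]

\textbf{Fourth step}. Set $M\doteq\max_{n\leq k}A_n$, so that $M(\tau_2)\leq-1+205\lambda$. As long as $M\leq-1/4$, inequality \eqref{EqThreat} gives $z_k<0$. The generator $\mathcal{A}$ then has no jump from $k$ to $k+1$, and $M$ grows at rate at most $\kappa+\bar\epsilon$. By \eqref{EqSmall} and continuity, $M\leq-1+206\lambda<-1/4$ on all of $[\tau_2,T]$.
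\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFailure}]
The first step proves (i), and the other two prove (ii).

\textbf{First step}. Let $n\doteq N\mu^N(0)$. Then $n\leq n_0<k$, and a player starting in state $0$ has cost $A_n(T)\leq-1+206\lambda$. Running costs are at least $-\epsilon$. Terminal costs are at least $-1-\epsilon$, and at least $-\epsilon$ if $\mu^N(T)>2\rho$. Thus
\[
 -1+206\lambda\geq A_n(T)\geq-\Prb\big(\mu^N(T)\leq2\rho\big)-\lambda.
\]
Since $207\lambda\leq\rho$, this proves (i).

\textbf{Second step}. Take a weak solution with $\eta=0$, and let $Y$ be its c\`adl\`ag value process. Set $D\doteq Y_0-Y_1$ and $c(t)\doteq(f_0-f_1)(\mu(t))$. By Lemma~\ref{LemmaVerification}, the optimal rates are $D^+$ and $D^-$. Hence
\begin{equation} \label{EqMFGFlow}
 \dot\mu=(1-\mu)D^+-\mu D^-,\qquad D(T)=(g_0-g_1)(\mu(T)),
\end{equation}
and $D(t)+\int_0^t(c-\frac12D|D|)\,ds$ is a martingale.

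We use the following comparison principle. Let $t<s$ and $E\in\mathcal{F}_t$. Let $y$ be a deterministic $C^1$ function on $[t,s]$ such that, on $E$,
\[
 -\dot y\leq c-\tfrac12y|y|,\qquad y(s)\leq D(s).
\]
Then $y(t)\leq D(t)$ on $E$. To see this, write $\frac12(D|D|-y|y|)=b\,(D-y)$ with $b$ bounded and progressively measurable. The process $\mathbf{1}_E\exp(-\int_t^{\cdot}b)\,(D-y)$ is a supermartingale on $[t,s]$ with non-negative final value.

We have $c\geq\kappa/2$ and $D(T)\geq-2$. Compare $D$ with the solution of $-\dot y=\frac12(\kappa-y|y|)$, $y(T)=-2$. Backward in time, $y$ increases, and it reaches $\sqrt\kappa/2$ within time
\[
 \int_{-2}^{\sqrt\kappa/2}\frac{2\,dy}{\kappa-y|y|}\leq\frac{\pi+4/3}{\sqrt\kappa}<\frac5{\sqrt\kappa}.
\]
Therefore $D\geq-2$ on $[0,T]$, and $D\geq\sqrt\kappa/2$ on $[0,t_1]$, where $t_1\doteq2\log(1/\rho)/\sqrt\kappa$. By \eqref{EqMFGFlow},
\[
 1-\mu(t_1)\leq\exp(-t_1\sqrt\kappa/2)=\rho.
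\]

\textbf{Third step}. We check that the population cannot return. Fix $t<T$, and set $E\doteq\{\mu(t)\geq1/2\}$ and $s\doteq(t+1/4)\wedge T$. Since $\dot\mu\geq-2\mu$, on $E$ we have
\[
 \mu\geq\tfrac12e^{-1/2}>\rho+3\delta\quad\text{and hence}\quad c\geq199\quad\text{on }[t,s].
\]
If $s=T$, then $D(s)\geq19$ on $E$, and we compare with $y\equiv0$. Otherwise, we compare with $y(u)=-8(u-t)$, for which $y(s)=-2$. In both cases, $D(t)\geq0$ on $E$. Thus $\mu$ is non-decreasing while it is at least $1/2$, and $\mu(T)\geq1-\rho$. The terminal costs are then at least $-\epsilon$ in both states, so every control costs at least $-\epsilon(1+T)\geq-\rho$. This proves (ii).

Finally, limit points of $(\mu^N)$ have continuous paths. By (i) and the portmanteau theorem, they give probability at least $1-\rho$ to the event $\{\mu(T)\leq2\rho\}$. By (ii), this event is null for every weak solution.
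\end{proof}

\appendix

\section*{Appendix}

\section{Proof of Proposition~\ref{PropThree}}

Consider first the mean field game with the constant flow $\delta_0$. The mean field condition forces the representative player to stay in state $0$, at cost zero. A jump to state $1$ at time $t\leq1/2$, with no further jumps, gives the remaining cost $t-1\leq-1/2$. Using the rate $1/4$ for this jump during $[0,1/2]$ therefore has negative total cost, because $\frac1{32}-\frac18<0$. So staying is not optimal.

We turn to the $N$-player game and regard $U$ as a function of the remaining time $\tau=2-t$. By Lemma~\ref{LemmaNash}, $-2\leq U\leq22$. Nobody then pays the linear cost of leaving state $1$ or $2$. Hence
\begin{equation} \label{EqU1}
 U_2=0,\qquad U_1(\tau,m)=1-\tau+21\,\Mean_{\tau,m}[s(T)],
\end{equation}
where the expectation refers to the equilibrium started from $m$ with remaining time $\tau$. Let $\tau_*$ be the supremum of all $\tau\leq2$ such that $U_1>0$ on $[0,\tau]$, for all $m$ with $m_1>0$. Since $s(T)\geq1/N$ in \eqref{EqU1}, we have $\tau_*>1$.

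Write $n\doteq Ns$. On $[0,\tau_*]$, we have $\alpha_{01}\leq\alpha_{02}=U_0^+$, and so
\begin{equation} \label{EqU0}
 U_0'\geq-(U_0^+)^2+(N-n-1)\sum_{y=1,2}\alpha_{0y}\big[U_0(m^{0y})-U_0(m)\big].
\end{equation}

We construct a subsolution. Set $\bar n\doteq\lfloor N/2\rfloor\geq N/3$. Let $v_n\equiv1$ for $n\geq\bar n$, and let
\[
 v_n'=\tfrac N2v_n(v_{n+1}-v_n),\qquad v_n(0)=n/\bar n,\qquad0\leq n<\bar n.
\]
By downward induction, $v_n\in[0,1]$ is non-decreasing in both $n$ and time. The sum $\sum_{1\leq n<\bar n}\log v_n$ is non-positive, starts above $-\bar n\geq-N/2$, and has derivative $\frac N2(1-v_1)$. It follows that
\begin{equation} \label{EqRun}
 1-v_1(r)\leq1/r,\qquad r>0.
\end{equation}
Set
\[
 V_n(\tau)\doteq\frac7{1+7\tau}\,v_n\big(\log(1+7\tau)\big).
\]
Then $V_n(0)\leq21n/N$ and, for $0\leq n\leq N-1$,
\[
 V_n'\leq-V_n^2+(N-n-1)V_n(V_{n+1}-V_n).
\]

Suppose that $V_n-U_0(m)$ attains a positive maximum $R$ at some $m$. At that point, $V_n-R\leq U_0^+\leq V_n$, and the differences in \eqref{EqU0} are at least $V_{n+1}-V_n\geq0$. Hence $(V_n-U_0)'\leq7NR$. Gronwall's lemma gives $U_0\geq V_n$ on $[0,\tau_*]$.

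By \eqref{EqRun} and since $\log8>2$, we obtain $U_0\geq\frac7{15}\cdot\frac12>\frac15$ for $n\geq1$ and $\tau\in[1,\tau_*]$. Thus, once one player has left state $0$, each of the others leaves at rate at least $1/5$ while the remaining time exceeds one. For $\tau\in(1,\tau_*]$, Eq.~\eqref{EqU1} gives
\[
 U_1\geq1-\tau+21\big(1-e^{-(\tau-1)/5}\big)\geq\Big(\frac{21}6-1\Big)(\tau-1)>0.
\]
By continuity, $\tau_*=2$.

At $m=\delta_0$, the value $U_0$ starts from zero. Since $U_1\geq0$ and $U_2=0$, the zero function solves its equation in \eqref{EqNash}, with both rates equal to zero. By uniqueness, $U_0(\cdot,\delta_0)\equiv0$, and no player ever moves. \qed

\begin{thebibliography}{99}

\bibitem{AS} N.~I. Al-Najjar and R.~Smorodinsky. Pivotal players and the characterization of influence. \emph{J. Econom. Theory}, 92:318--342, 2000.

\bibitem{Ba} S.~Barrett. Climate treaties and approaching catastrophes. \emph{J. Environ. Econom. Management}, 66:235--250, 2013.

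\bibitem{BC} E.~Bayraktar and A.~Cohen. Analysis of a finite state many player game using its master equation. \emph{SIAM J. Control Optim.}, 56:3538--3568, 2018.

\bibitem{BZ} E.~Bayraktar and X.~Zhang. On non-uniqueness in mean field games. \emph{Proc. Amer. Math. Soc.}, 148:4091--4106, 2020. Corrigendum: 149:1359--1360, 2021.

\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry, and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.

\bibitem{CDFP} A.~Cecchin, P.~Dai~Pra, M.~Fischer, and G.~Pelino. On the convergence problem in mean field games: a two state model without uniqueness. \emph{SIAM J. Control Optim.}, 57:2443--2466, 2019.

\bibitem{CP} A.~Cecchin and G.~Pelino. Convergence, fluctuations and large deviations for finite state mean field games via the master equation. \emph{Stochastic Process. Appl.}, 129:4510--4555, 2019.

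\bibitem{Dj} M.~F. Djete. Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls. \emph{ESAIM Control Optim. Calc. Var.}, 29, 2023.

\bibitem{DGG} J.~Doncel, N.~Gast, and B.~Gaujal. Discrete mean field games: existence of equilibria and convergence. \emph{J. Dyn. Games}, 6:221--239, 2019.

\bibitem{Fi} M.~Fischer. On the connection between symmetric $N$-player games and mean field games. \emph{Ann. Appl. Probab.}, 27:757--810, 2017. arXiv:1405.1345.

\bibitem{FLP} D.~Fudenberg, D.~Levine, and W.~Pesendorfer. When are nonanonymous players negligible? \emph{J. Econom. Theory}, 79:46--71, 1998.

\bibitem{GMS} D.~A. Gomes, J.~Mohr, and R.~R. Souza. Continuous time finite state mean field games. \emph{Appl. Math. Optim.}, 68:99--143, 2013.

\bibitem{HL} B.~Hajek and M.~Livesay. On non-unique solutions in mean field games. arXiv:1903.05788, 2019.

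\bibitem{HMC} M.~Huang, R.~P. Malham\'e, and P.~E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.}, 6:221--252, 2006.

\bibitem{La16} D.~Lacker. A general characterization of the mean field limit for stochastic differential games. \emph{Probab. Theory Related Fields}, 165:581--648, 2016.

\bibitem{La20} D.~Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.}, 30:1693--1761, 2020.

\bibitem{LLF} D.~Lacker and L.~Le~Flem. Closed-loop convergence for mean field games with common noise. \emph{Ann. Appl. Probab.}, 33:2681--2733, 2023.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.

\end{thebibliography}

\end{document}
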